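\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\co}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gb}{\mathfrak b}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\fin}{\mathrm f}
\newcommand{\md}{d^{\times}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\st}{St}
\DeclareMathOperator{\gl}{GL}
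\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title[Discriminants of cubic algebras]
{Discriminants of cubic algebras by lattice point counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Taniguchi's asymptotic formula for the number of
orders of bounded discriminant in the cubic extensions of a number field
of degree $n\geq2$, including the term $X^{5/6}$ when $n=2$.
The proof counts lattice points by Poisson summation and needs no zeta
function of a prehomogeneous vector space. It lowers the exponent of the
error term from $(5n-1)/(5n+1)+\varepsilon$ to $(4n-1)/(4n+1)$.
It also treats each Steinitz class separately, and corrects the
coefficient of $X^{5/6}$ previously stated for a single class.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

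Throughout, $k$ is a number field of degree $n\geq2$ and signature
$(r_1,r_2)$, with ring of integers $\co$, class group $\cl(k)$ and class
number $h_k$. Write $\Delta_k$ for the absolute value of its discriminant
and $\rho_k$ for the residue of $\zeta_k(s)$ at $s=1$.
With $\beta=\Gamma(1/3)^3/(2\pi)$, set
\[
\gA_k=\frac{\rho_k\zeta_k(2)}{2^{r_1+r_2+1}},\qquad
\gb_k=\frac{3^{r_1+r_2/2}\rho_k\beta^n}{5\cdot2^{r_1+r_2}\Delta_k^{1/2}},
\qquad \gB_k=\gb_k\zeta_k(1/3).
\]

A \emph{cubic algebra} $R$ is a commutative $\co$-algebra whose underlying
module is projective of rank $3$. The norm of its discriminant is written
$N(\Delta_R)$. Fix a separable cubic algebra $L_\infty$ over
$k_\infty=k\otimes_\Q\R$, and let $r$ be the number of real places where
it is $\R^3$. We say that $R$ has \emph{type} $L_\infty$ if
$R\otimes_\co k_\infty\cong L_\infty$, and that $R$ is \emph{irreducible}
if $R\otimes_\co k$ is a field. Let $h(X)$ be the number of isomorphism
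classes of irreducible $R$ of type $L_\infty$ with $N(\Delta_R)<X$.
Our aim is a simple proof of the following formula.

\begin{thm}[Corollary \ref{cor:main}]\label{thm:introfield}
As $X\to\infty$,
\[
h(X)=3^{-r-r_2}\gA_kX+3^{-r/2}\gB_kX^{5/6}+O\bigl(X^{(4n-1)/(4n+1)}\bigr).
\]
\end{thm}

With the larger exponent $(5n-1)/(5n+1)+\varepsilon$, this is the main
theorem of Taniguchi \cite[Theorem 1.1 and \S7.5]{T1}. (His Theorem 1.1
adds up the $\binom{r_1}{r}$ types with a given $r$, and $\gB_k$ is the
constant of his introduction.) For quadratic $k$ our exponent is $7/9$
in place of $9/11+\varepsilon$. For $n\geq3$ the error absorbs the second
term.

The argument also keeps track of the Steinitz class $\st(R)\in\cl(k)$,
that is, the class of $\bigwedge^3R$. For $\aaa\in\cl(k)$ let $h(\aaa,X)$
be the part of $h(X)$ with $\st(R)=\aaa$. Let $h^*(\aaa,X)$ be the sum of
$1/\#\aut(R)$ over all isomorphism classes of type $L_\infty$, irreducible
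or not, with $\st(R)=\aaa$ and $N(\Delta_R)<X$. Put
\[
\gB_k(\aaa)=\gb_k\sum_{\omega^3=1}\omega(\aaa)L(1/3,\omega),
\]
where $\omega$ denotes a character of $\cl(k)$ and $L(s,\omega)$ its Hecke
$L$-function.

\begin{thm}[Theorem \ref{thm:density}]\label{thm:introalgebra}
Up to errors $O(X^{(4n-1)/(4n+1)})$, the numbers $h(\aaa,X)$ and
$h^*(\aaa,X)$ are respectively
\[
\frac{\gA_k}{3^{r+r_2}h_k}X+\frac{\gB_k(\aaa)}{3^{r/2}h_k}X^{5/6}
\quad\text{and}\quad
\Bigl(1+\frac1{3^{r+r_2}}\Bigr)\frac{\gA_k}{h_k}X
+\frac{\gB_k(\aaa)}{3^{r/2}h_k}X^{5/6}.
\]
\end{thm}

If $n\geq3$ or $3\nmid h_k$, the formula for $h^*$ recovers the second
theorem of Taniguchi \cite[Theorem 1.2 and \S7.2]{T1}. In the remaining
case it corrects that statement; see Remark \ref{rem:correction}.
A formula for $h(\aaa,X)$ with this error term is left open in
\cite[\S1]{T2}.

\medskip

We recall the earlier work. Over $\Q$, Davenport \cite{Da} found the first
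term and Shintani \cite{Sh1,Sh2} the second. Taniguchi \cite{T1,T2} follows
Shintani's method. He starts from the continuation, functional equation and
residues of the zeta function of binary cubic forms over $k$, due to Wright
\cite{Wr} and Datskovsky--Wright \cite{DW}. To remove the reducible
algebras he develops a second theory, for a two-variable zeta function of
binary quadratic forms. He then applies the Tauberian theorem of
Sato--Shintani \cite{SS} to both, and discards cyclic fields by means of
results on abelian extensions. We know of no other earlier proof for
$k\neq\Q$.

Over $\Q$, Bhargava, Shankar and Tsimerman \cite{BST} obtained both terms,
with error $O(X^{3/4+\varepsilon})$, by combining Bhargava's averaging
\cite{Bh} with slicing along the first coefficient of the form. Theirs is
the argument closest to ours. We borrow both devices, as well as the use of
the divisor bound for reducible forms. Averaging over number fields, for
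the first term, is carried out in \cite{BSW}. Smooth weights are used to
extract secondary terms in \cite{STa,STs}, and reducible orbits are counted
by slicing the cusp in \cite{SSSV}.

Over $k$ the lattice points lie in dimension $4n$, and the trivial boundary
estimate used in \cite{BST} costs $X^{1-1/(4n)}$. Already for $n=2$ this
hides the second term. Our main observation is that the boundary can be
taken to be a level set of the norm of the discriminant, and that this
hypersurface has nowhere vanishing curvature. Hlawka's method for convex
bodies \cite{Hl} then gives the exponent $1-2/(4n+1)$, and it remains
effective in the cusp. The slices add up to a Tate integral at $s=1/3$, the
kind of integral that gives the residue at $5/6$ in \cite{Sh1,Wr}.

Thus both zeta functions, the Tauberian theorem and the count of abelian
extensions are dispensed with. Beyond basic algebraic number theory and
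analysis, we quote only three classical results: the Delone--Faddeev
correspondence, reduction theory for $\gl(2)$ with its volume formula, and
the decay of the Fourier transform of a curved hypersurface.

\medskip

Sections \ref{sec:param} and \ref{sec:measure} collect the standard facts
on cubic algebras and on $\gl(2)$. Section \ref{sec:local} constructs the
test function. The counting takes place in Section \ref{sec:global}, and
Section \ref{sec:density} removes the smoothing.

\bigskip\noindent
{\bf Notation.}
We write $\A=k_\infty\times\A_\fin$ for the adeles, $\widehat\co$ for the
closure of $\co$ in $\A_\fin$, and $\A^1$ for the ideles of module $1$.
The symbols $|\ |_v$, $|\ |_\infty$ and $|\ |$ denote the modules on $k_v$,
$k_\infty$ and $\A^\times$, while $\|\ \|$ is a Euclidean norm. Points of a
variety are indicated by a subscript, as in $G_k$, $G_\A$ and
$G_\infty=G_{k_\infty}$. A character $\omega$ of $\cl(k)$ is evaluated on
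an idele through the ideal generated by its finite part. The symbol
$\one_{\omega}$ is $1$ if $\omega$ is trivial and $0$ otherwise.

\section{Parameterization of cubic algebras}\label{sec:param}

Let $V$ be the space of forms
$x(z)=x_0z_1^3+x_1z_1^2z_2+x_2z_1z_2^2+x_3z_2^3$, on which $G=\gl(2)$ acts
by $(gx)(z)=(\det g)^{-1}x(zg)$. In particular
\begin{equation}\label{eq:torus}
\diag(t_1,t_2)x=(t_1^2t_2^{-1}x_0,\ t_1x_1,\ t_2x_2,\ t_1^{-1}t_2^2x_3),
\end{equation}
and $g$ acts on $V$ with determinant $(\det g)^2$. The discriminant
\[
P(x)=x_1^2x_2^2-4x_0x_2^3-4x_1^3x_3+18x_0x_1x_2x_3-27x_0^2x_3^2
\]
satisfies $P(gx)=(\det g)^2P(x)$.

We recall the correspondence of Delone and Faddeev (\cite{DF}; see
\cite[\S2]{BST}). Let $K$ be $k$ or one of its completions. A cubic
$K$-algebra $E$ with a basis $e_1,e_2$ of $E/K$ defines a form $x$ by
$e\wedge e^2=x(z)\,e_1\wedge e_2$, where $e=z_1e_1+z_2e_2$. Changing the
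basis by $g$ replaces $x$ by $gx$. The basis has a unique lift to $E$ with
$e_1e_2\in K$, and for this lift
\begin{equation}\label{eq:table}
\begin{gathered}
e_1e_2=-x_0x_3,\qquad e_1^2=-x_0x_2-x_1e_1+x_0e_2,\\
e_2^2=-x_1x_3-x_3e_1+x_2e_2,
\end{gathered}
\end{equation}
and $1,e_1,e_2$ has discriminant $P(x)$. In this way the $G_K$-orbits with
$P\neq0$ correspond bijectively to the separable cubic algebras $E=K(x)$,
and the stabilizer of $x$ is $\aut(E)$.

\begin{lem}\label{lem:orders}
Let $x\in V_k$ with $P(x)\neq0$. The $\co$-orders $R\subset k(x)$
correspond bijectively to the cosets
$G_{\widehat\co}\,g\subset G_{\A_\fin}$ with $gx\in V_{\widehat\co}$.
The ideal $\Delta_R$ is generated by $P(gx)$, and $\st(R)$ is the class
of $\det g$.
\end{lem}
\begin{proof}
An order $R$ determines the lattice $R/\co\subset k(x)/k=k^2$. The lattices
in $k^2$ are the $M=k^2\cap\widehat\co^2g$, one for each coset. At a finite
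place $v$ the rows of $g_v$ are a basis of $M_v$; let $e_1',e_2'$ be its
lift with $e_1'e_2'\in k_v$. If $M_v$ comes from a local order, this lift
lies in the order, since any lift inside the order can be normalized by
subtracting elements of $\co_v$. So the only candidate is
$\co_v+\co_ve_1'+\co_ve_2'$. By \eqref{eq:table} it is a ring exactly when
$g_vx$ is integral, and its discriminant is $P(g_vx)$. Finally,
$\bigwedge^3R\cong\bigwedge^2M$.
\end{proof}

\section{Invariant measures and reduction theory}\label{sec:measure}

On $k_v$ we use Lebesgue measure, twice Lebesgue measure, or the measure
with $\vol(\co_v)=1$, according as $v$ is real, complex or finite. On
$k_v^\times$ we use $\md t=dt/|t|_v$ at infinite places and
$\vol(\co_v^\times)=1$ at finite places. Adelic measures are the products.
Then $\vol(\A/k)=\Delta_k^{1/2}$, and
$\vol(\A^1/k^\times)=\rho_k\Delta_k^{1/2}$ for the quotient of $\md t$ by
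$d\log|t|$. Fourier transforms on $k_\infty^j$ are taken with respect to
the trace pairing, for which our measure is self-dual, and $\Lambda^*$ is
the dual of a lattice $\Lambda$.

Let $B\subset G$ be the lower triangular group,
$\nu(u)=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$, and
$\cK=\cK_\infty G_{\widehat\co}$ the standard maximal compact subgroup of
$G_\A$, with probability measure $d\kappa$. Give $G_{\widehat\co}$ volume
$1$ and $G_\infty$ the measure $|\det g|_\infty^{-2}\prod dg_{ij}$. In the
Iwasawa coordinates $g=\kappa\diag(t_1,t_2)\nu(u)$, on $G_\A$ or on
$G_\infty$, one has
\begin{equation}\label{eq:iwasawa}
dg=\gamma\,|t_2/t_1|\,d\kappa\,\md t_1\,\md t_2\,du,
\qquad \gamma=\pi^{r_1}(2\pi)^{r_2}.
\end{equation}
For $X\geq1$ let $G(X)=\{g\in G_\A: |\det g|^2=1/X\}$. On level sets of
$|\det g|$ we write $d^1g$ for the quotient of $dg$ by $d\log|\det g|$.
The Tamagawa number of $\gl(2)$ is $1$ \cite[Chapter III]{We}, which in
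this normalization reads
\begin{equation}\label{eq:volume}
\vol(G(X)/G_k)=\rho_k\Delta_k^2\zeta_k(2).
\end{equation}

If a function $\phi$ on $G(X)/B_k$ depends only on $t_1,t_2$, then
\eqref{eq:iwasawa} gives
\begin{equation}\label{eq:borel}
\int_{G(X)/B_k}\phi\,d^1g
=\gamma\Delta_k^{1/2}\int\phi(t_1,t_2)\,|t_2/t_1|\,
\frac{\md t_1\,\md t_2}{d\log|t_1t_2|},
\end{equation}
where $t_1,t_2\in\A^\times/k^\times$ and $|t_1t_2|^2=1/X$. In particular
the height $H=H(g)=|t_1/t_2|$ is distributed on $G(X)/B_k$ according to a
fixed multiple of $H^{-2}dH$.

\begin{lem}\label{lem:reduction}
There is a constant $c>0$, depending only on $k$, with the following
properties.
\begin{enumerate}[{\rm (1)}]
\item The space $G(X)/G_k$ has a measurable set of representatives
$\cF\subset G(X)/B_k$ with $\{H>1\}\subset\cF\subset\{H\geq c\}$.
\item Each element of $G(X)/B_k$ with $H\geq c$ has a representative
$\kappa bDs$. Here $\kappa\in\cK$, $b$ lies in a fixed compact subset of
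$B_\infty$, $s$ lies in a fixed finite set of diagonal matrices over
$\A_\fin$, and
\[
D=\lambda^{-1}\diag(T,T^{-1})\in G_\infty,\qquad
\lambda=X^{1/(4n)},\quad T=H^{1/(2n)}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Minkowski's reduction theory \cite{Go} says that every coset $gG_k$ meets
$\{H\geq c\}$. Now $|t_2|$ is the adelic length of the second column of
$g$. For $\sigma\in G_k\setminus B_k$, the second columns of $g$ and
$g\sigma$ have a determinant of module $|\det g|$, so Hadamard's inequality
gives $H(g)H(g\sigma)\leq1$. Hence $\{H>1\}$ injects into $G(X)/G_k$, and
(1) follows.

For (2), write $g=\kappa D\nu(u)\diag(t_1',t_2')$ with $t_i'\in\A^1$.
As $\A^1/k^\times$ is compact, we may move the $t_i'$ into a fixed compact
set. By strong approximation we may then make $u$ bounded at infinity and
integral elsewhere. The finite part now lies in $G_{\widehat\co}\,s$ for one
of finitely many $s$. The infinite part stays bounded when moved to the left
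of $D$, because this multiplies $u_\infty$ by $T^{-2}\ll1$.
\end{proof}

\section{Archimedean local theory}\label{sec:local}

\subsection{The test function}
Put $p(x)=|P(x)|_\infty$, a homogeneous function of degree $4n$ on
$V_\infty\cong\R^{4n}$. Let $\cV\subset V_\infty$ be the open orbit
belonging to $L_\infty$. Its stabilizers have order
$m=2^{r_1+r_2}3^{r+r_2}$, and for $x^\circ\in\cV$
\begin{equation}\label{eq:orbit}
\int_{G_\infty}\phi(gx^\circ)\,dg=m\int_\cV\phi(x)\,\frac{dx}{p(x)}.
\end{equation}
Indeed, by invariance the Jacobian of $g\mapsto gx$ at $g=1$ is a constant
multiple of $P(x)$, and at $x=(1,0,0,1)$ both are $\pm27$.

Choose a nonzero, nonnegative, $\cK_\infty$-invariant smooth function $w$ of
compact support on the hypersurface $\Sigma=\{x\in\cV:p(x)=1\}$. Extend it
to $\cV$ by homogeneity of degree $0$, and by zero outside $\cV$.
The integral of $w(gx)\,d^1g$ over a level set of $|\det g|_\infty$ in
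$G_\infty$ depends neither on the level nor on $x\in\cV$. We scale $w$ so
that this integral is $2m$. Then \eqref{eq:orbit} gives
\begin{equation}\label{eq:radial}
\int_{V_\infty}w(x)\phi(p(x))\,dx=\int_0^\infty\phi(y)\,dy.
\end{equation}

\begin{defn}\label{defn:test}
Let $0<\delta\leq1$. Let $\psi\colon\R\to[0,1]$ be smooth and supported in
$[1/4,2]$, with $\int|\psi^{(j)}|\ll_j\delta^{1-j}$ for $j\geq1$. We put
\[
F(x)=w(x)\psi(p(x)),\qquad
\widetilde\psi(s)=\int_0^\infty\psi(y)y^{s-1}dy.
\]
\end{defn}
From now on implied constants do not depend on $X$, $\delta$ or $\psi$.
Note that $F$ is bounded and supported in a fixed compact subset of $\cV$,
and that $\int F=\widetilde\psi(1)$.

\subsection{The Fourier transform}
We use the following standard estimate
\cite[Chapter VIII, \S3, Theorem 1]{St}. If $\sigma$ is a smooth compactly
supported density on a hypersurface of $\R^d$ whose Gaussian curvature is
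nowhere zero, then $\widehat\sigma(\xi)\ll\|\xi\|^{-(d-1)/2}$.

\begin{lem}\label{lem:fourier}
For each integer $\ell\geq1$ we have
$\widehat F(\xi)\ll_\ell\delta^{1-\ell}\|\xi\|^{1/2-2n-\ell}$.
\end{lem}
\begin{proof}
The quadratic part of $\log P$ at $(1,0,0,1)$ is
$-y_0^2-y_3^2-\frac23y_1y_2$, which is nondegenerate. The group $G_\C$ is
transitive on $\{P\neq0\}$ and changes $\log P$ by constants, so the Hessian
of $\log P$ is nondegenerate on this whole set. The real part of a
nondegenerate complex quadratic form is again nondegenerate. Hence the
Hessian $A$ of $\log p=\sum_{v\mid\infty}\log|P|_v$ is invertible at each
$x\in\Sigma$.

The normal vector $\nabla\log p$ equals $-Ax$ by Euler's identity. If the
differential of the Gauss map kills a tangent vector $y$, then $Ay$ is a
multiple of this normal, so $y$ is a multiple of $x$. Since $x$ is
transversal to $\Sigma$, we get $y=0$. Thus the curvature of $\Sigma$ is
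nowhere zero.

A partial derivative of $F$ of order $\ell$ has the form
$\sum_{j\leq\ell}w_j\,\psi^{(j)}(p)$, where the $w_j$ are smooth,
homogeneous, independent of $\psi$, and supported in the support of $w$.
Use the coordinates $x=\mu x'$ with $x'\in\Sigma$ and $\mu\asymp1$, and apply
the quoted estimate to the integral over $x'$. The Fourier transform of the
$j$-th term is then
\[
\ll\|\xi\|^{1/2-2n}\int|\psi^{(j)}|\ll\delta^{1-\ell}\|\xi\|^{1/2-2n}.
\]
So the same bound holds for $\|\xi\|^\ell|\widehat F(\xi)|$.
\end{proof}

\subsection{The constant in the second term}
The local values below are known \cite{Sh1,DW}; all three can be read off
from one triangle.

\begin{lem}\label{lem:constant}
We have
\[
\gamma\int_{V_\infty}F(x)|x_0|_\infty^{-2/3}dx
=3^{r_1+(r+3r_2)/2}\beta^n\,\widetilde\psi(5/6).
\]
\end{lem}
\begin{proof}
We may replace $|x_0|_\infty^{-2/3}$ by its average over $\cK_\infty$.
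The invariant probability measures on the real and complex projective lines
are $du/(\pi(1+u^2))$ and $du/(2\pi(1+u\bar u)^2)$. So the average is
\[
\gamma^{-1}\prod_{v\mid\infty}J_v(x),\qquad
J_v(x)=\int_{k_v}|x(u,1)|_v^{-2/3}du.
\]
A fractional linear substitution gives $J_v(gx)=|\det g|_v^{-1/3}J_v(x)$.
Hence $J_v|P|_v^{1/6}$ is constant on each orbit. We evaluate it at
$x(u,1)=u(1-u)$ for $\R^3$ and $\C^3$, and at $x(u,1)=u^2+1/4$ for
$\R\times\C$. In each case $|P|_v=1$.

The Schwarz--Christoffel map $\int(u(1-u))^{-2/3}du$ takes the upper half
plane onto an equilateral triangle of side
$\Gamma(1/3)^2/\Gamma(2/3)=\sqrt3\beta$. By symmetry it takes the half line
$\Re u=1/2$ onto an altitude. For $\R^3$, the integral $J_v$ is the
perimeter, $3^{3/2}\beta$. For $\R\times\C$ it is twice the altitude,
$3\beta$. For $\C^3$ it is four times the area, $3^{3/2}\beta^2$.
Multiply these and apply \eqref{eq:radial} with $\phi(y)=\psi(y)y^{-1/6}$.
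\end{proof}

\section{Global theory}\label{sec:global}

\subsection{Averaging}
Let $\Phi$ be the function on $V_\A$ that is the product of $F$ and the
characteristic function of $V_{\widehat\co}$. It is $\cK$-invariant.
Fix a character $\omega$ of $\cl(k)$.

\begin{defn}
For a $B_k$-stable set $U\subset V_k$, we put
\[
Z(U)=\frac1{2m}\int_\cF\omega(\det g)\sum_{x\in U}\Phi(gx)\,d^1g.
\]
\end{defn}

\begin{lem}\label{lem:unfold}
If $U$ is $G_k$-stable, then
\[
Z(U)=\sum_R\frac{\omega(\st(R))}{\#\aut(R)}\,
\psi\Bigl(\frac{N(\Delta_R)}X\Bigr),
\]
where $R$ runs over the isomorphism classes of type $L_\infty$ such that
$R\otimes k\cong k(x)$ for some $x\in U$.
\end{lem}
\begin{proof}
The sum is finite by Hermite's theorem, and it suffices to treat $U=G_kx$
with $x\in\cV$. Unfolding gives
\[
2m\,\#\aut(k(x))\,Z(U)=\int_{G(X)}\omega(\det g)\Phi(gx)\,d^1g.
\]
By Lemma \ref{lem:orders}, the cosets $G_{\widehat\co}\,g_\fin$ that
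contribute correspond to the orders $R\subset k(x)$. On such a coset
$\omega(\det g)=\omega(\st(R))$, and the product formula gives
$p(g_\infty x)=N(\Delta_R)/X$. The integral of $w(g_\infty x)$ is $2m$.
Each isomorphism class occurs $\#\aut(k(x))/\#\aut(R)$ times among the
orders.
\end{proof}

In estimates at a point $g\in\cF$ we always use the representative
$\kappa bDs$ of Lemma \ref{lem:reduction}; recall that $T\gg1$. For
$x\in V_k$ the condition $sx\in V_{\widehat\co}$ says that $x_i\in\aaa_i$
for $0\leq i\leq3$, where the fractional ideals $\aaa_i$ come from a fixed
finite list. For such $x$ we have $\Phi(gx)=F_b(Dx)$, where $F_b(y)=F(by)$.
By \eqref{eq:torus}, $Dx$ runs over the lattice
\begin{equation}\label{eq:lattice}
\Lambda_0\times\Lambda_1\times\Lambda_2\times\Lambda_3,\qquad
\Lambda_i=\lambda^{-1}T^{3-2i}\aaa_i.
\end{equation}
Uniformly in $b$, the function $F_b$ has bounded support and satisfies
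Lemma \ref{lem:fourier}. In particular
\begin{equation}\label{eq:box}
\Phi(gx)\neq0\quad\Longrightarrow\quad\|x_i\|\ll\lambda T^{2i-3}
\qquad(0\leq i\leq3).
\end{equation}
Thus $x_0\neq0$ is possible only when $T\ll\lambda^{1/3}$, that is, when
$H\ll X^{1/6}$.

\subsection{Exceptional forms}
Call $x\in V_k$ \emph{exceptional} if $x_0\neq0$ and either $x$ is reducible
over $k$ or $P(x)$ is a square in $k$.

\begin{lem}\label{lem:exceptional}
If $U$ consists of exceptional forms, then $Z(U)\ll X^{3/4+\varepsilon}$
for every $\varepsilon>0$.
\end{lem}
\begin{proof}
By \eqref{eq:volume} it is enough to bound, for each $g\in\cF$, the number
of exceptional $x$ with $\Phi(gx)\neq0$. We may assume $T\ll\lambda^{1/3}$
and, after multiplying by a fixed integer, that the $x_i$ lie in $\co$.
By \eqref{eq:box}, each of the triples $(x_0,x_1,x_2)$ and $(x_0,x_1,x_3)$
takes $O(\lambda^{3n})=O(X^{3/4})$ values. This disposes of the forms with
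$x_3=0$, and of those for which $Q=x_1^2-3x_0x_2$ vanishes.

For the other forms we use the divisor bound. In a fixed number field, a
nonzero integer with conjugates $\ll X^{O(1)}$ has $O(X^\varepsilon)$
divisors with conjugates $\ll X^{O(1)}$. Indeed it has
$O(X^{\varepsilon/2})$ ideal divisors, and by the unit theorem each has
$O(X^{\varepsilon/2})$ generators of that size.

If $x(u,1)=0$ with $u\in k$, then $y=x_0u$ satisfies
$y^3+x_1y^2+x_0x_2y+x_0^2x_3=0$. So $y$ is such a divisor of $x_0^2x_3$,
and together with $(x_0,x_1,x_3)$ it determines $x_2$.

If $P(x)=e^2$, put $W=2x_1^3-9x_0x_1x_2+27x_0^2x_3$. The classical identity
$4Q^3=W^2+27x_0^2P(x)$ becomes
\[
4Q^3=(W+3\sqrt{-3}\,x_0e)(W-3\sqrt{-3}\,x_0e)
\]
in $k(\sqrt{-3})$. Given $(x_0,x_1,x_2)$ there are $O(X^\varepsilon)$ such
factorizations. Each determines $W$, and hence $x_3$.
\end{proof}

\subsection{Forms with $x_0\neq0$}
We keep the sum over $x_0$ and replace the other three sums by an integral.
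The result is the function
\[
S(g)=\Delta_k^{-3/2}\sum_{a\in k^\times}\int_{\A^3}\Phi(g(a,y))\,dy
\]
on $G(X)/B_k$.

\begin{prop}\label{prop:slice}
We have
\[
\int_\cF\Bigl|\sum_{x\in V_k,\ x_0\neq0}\Phi(gx)-S(g)\Bigr|\,d^1g
\ll X^{2/3}+\delta^{1/2-2n}.
\]
\end{prop}
\begin{proof}
The sum and $S(g)$ both vanish unless $T\ll\lambda^{1/3}$, which we assume.
The lattice $\Lambda=\Lambda_1\times\Lambda_2\times\Lambda_3$ has covolume
$\asymp(\lambda T)^{-3n}$. Put $\phi(y)=\sum_{0\neq a\in\Lambda_0}F_b(a,y)$.
By Poisson summation
\[
\sum_{x_0\neq0}\Phi(gx)=\sum_{y\in\Lambda}\phi(y)
=\frac1{\covol\Lambda}\sum_{\eta\in\Lambda^*}\widehat\phi(\eta),
\]
and the term $\eta=0$ is $S(g)$. Poisson summation over $\Lambda_0$, with
Fourier inversion for the missing term $a=0$, gives
\[
\widehat\phi(\eta)
=\covol(\Lambda_0^*)\sum_{\xi\in\Lambda_0^*}\widehat{F_b}(\xi,\eta)
-\int_{k_\infty}\widehat{F_b}(\xi,\eta)\,d\xi.
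\]

Let $0\neq\eta\in\Lambda^*$. By \eqref{eq:lattice} we have
$\|\eta\|\gg\lambda/T\gg1$, while $\Lambda_0^*$ has a fundamental cell of
diameter $\ll\lambda/T^3\ll\|\eta\|$. So $\|\xi\|+\|\eta\|$ varies by a
bounded factor on each cell, and Lemma \ref{lem:fourier} bounds both terms
by a constant times
\[
\delta^{1-\ell}\int_{k_\infty}(\|\xi\|+\|\eta\|)^{1/2-2n-\ell}d\xi
\ll\delta^{1-\ell}\|\eta\|^{1/2-n-\ell}.
\]
Taking $\ell=1$ and $\ell=2n+1$, we find for $\|\eta\|\asymp Y$ that
\[
\widehat\phi(\eta)\ll Y^{-n-1/2}\min\{1,(\delta Y)^{-2n}\}.
\]
The three factors of $\Lambda^*$ have spacings
$\lambda/T\ll\lambda T\ll\lambda T^3$. So the number of nonzero $\eta$ with
$\|\eta\|\leq Y$ is
\[
\ll(YT/\lambda)^n+(Y/\lambda)^{2n}+(Y/(\lambda T))^{3n}.
\]
Summing over dyadic $Y\gg1$, we see that the terms $\eta\neq0$ contribute
\begin{align*}
&\ll(\lambda T)^{3n}\bigl((T/\lambda)^n+\lambda^{-2n}\delta^{1/2-n}
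+(\lambda T)^{-3n}\delta^{1/2-2n}\bigr)\\
&=X^{1/2}H^2+X^{1/4}H^{3/2}\delta^{1/2-n}+\delta^{1/2-2n}.
\end{align*}
Integration against $H^{-2}dH$ over $c\leq H\ll X^{1/6}$ gives
$O(X^{2/3}+X^{1/3}\delta^{1/2-n}+\delta^{1/2-2n})$. The middle term is at
most $X^{2/3}+\delta^{1-2n}$.
\end{proof}

The integral of $S(g)$ produces both main terms.

\begin{prop}\label{prop:main}
We have
\begin{align*}
Z(\{x_0\neq0\})={}&\one_\omega\,3^{-r-r_2}\gA_k\widetilde\psi(1)X
+\one_{\omega^3}\,\tfrac56\,3^{-r/2}\gb_kL(1/3,\bar\omega)
\widetilde\psi(5/6)X^{5/6}\\
&+O(X^{3/4}+\delta^{1/2-2n}).
\end{align*}
\end{prop}
\begin{proof}
Put $f(a)=\int_{\A^3}\Phi(a,y)\,dy$ and
$c_0=\Delta_k^{-1/2}\widetilde\psi(1)$, and define
\[
\Theta(\alpha)=|\alpha|\sum_{a\in k^\times}f(\alpha a)-c_0
\qquad(\alpha\in\A^\times/k^\times).
\]
By \eqref{eq:torus}, a change of variables in $y$ gives
\[
S(g)=\Delta_k^{-3/2}X\,(c_0+\Theta(\alpha)),\qquad
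\alpha=t_1^2/t_2,\quad|\alpha|=H^{3/2}X^{-1/4}.
\]
By Proposition \ref{prop:slice} we may use $S(g)$ in the definition of $Z$.
By \eqref{eq:volume}, the constant $c_0$ contributes
$\one_\omega\rho_k\zeta_k(2)\widetilde\psi(1)X/(2m)$, which is the first
term.

We claim that $\Theta(\alpha)\ll\min\{1,|\alpha|\}$. The sum in $\Theta$
runs over the nonzero points of the lattice
$\Lambda_\alpha=\alpha_\infty(k\cap\alpha_\fin^{-1}\widehat\co)$, of
covolume $|\alpha|\Delta_k^{1/2}$. Since $\A^1/k^\times$ is compact, the
lattices $|\alpha|^{-1/n}\Lambda_\alpha$ form a compact family. So the sum
has $O(|\alpha|^{-1})$ nonzero terms, and $\Theta\ll1$. For
$|\alpha|\leq1$, Poisson summation and Lemma \ref{lem:fourier} with
$\ell=1$ give
\[
\Theta(\alpha)=-|\alpha|f(0)
+\Delta_k^{-1/2}\sum_{0\neq\xi\in\Lambda_\alpha^*}\widehat F(\xi,0,0,0)
\ll|\alpha|+|\alpha|^{2+1/(2n)}.
\]
This proves the claim.

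Outside $\cF$ we have $H\leq1$, and $X\Theta(\alpha)\ll X^{3/4}H^{3/2}$. So
we may integrate the term with $\Theta$ over all of $G(X)/B_k$, at a cost
of $O(X^{3/4})$. In \eqref{eq:borel} take $t_1$ and $\alpha$ as variables,
which preserves Haar measure. Then $t_1t_2=t_1^3/\alpha$ and
$|t_2/t_1|=|\alpha|^{-2/3}X^{-1/6}$. For fixed $\alpha$ we have
$d\log|t_1t_2|=3\,d\log|t_1|$, so the integral of $\omega(t_1)^3$ is
$\one_{\omega^3}\rho_k\Delta_k^{1/2}/3$. Hence $\Theta$ contributes
\begin{equation}\label{eq:second}
\one_{\omega^3}\frac{\gamma\rho_k}{6m\Delta_k^{1/2}}X^{5/6}
\int_{\A^\times/k^\times}\bar\omega(\alpha)|\alpha|^{-2/3}
\Theta(\alpha)\,\md\alpha.
\end{equation}

We evaluate this as in M\"untz's formula \cite[\S2.11]{Ti}. Let $\chi$ be
the characteristic function of $\{|\alpha|>1\}$. For $\Re s>1$, writing the
Tate integral $\int_{\A^\times}\bar\omega(\alpha)|\alpha|^sf(\alpha)\md\alpha$
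in two ways gives
\begin{multline*}
L(s,\bar\omega)\int_{V_\infty}F(x)|x_0|_\infty^{s-1}dx\\
=\int_{\A^\times/k^\times}\bar\omega(\alpha)|\alpha|^{s-1}
\bigl(\Theta(\alpha)+c_0\chi(\alpha)\bigr)\md\alpha
+\one_\omega\frac{c_0\rho_k\Delta_k^{1/2}}{s-1}.
\end{multline*}
Both integrals are holomorphic for $\Re s>0$, the second by the claim and
because its integrand vanishes for large $|\alpha|$. So the identity
persists there. For $0<\Re s<1$ the integral of the term $c_0\chi$ converges
and cancels the last term. Thus the integral in \eqref{eq:second} equals
$L(1/3,\bar\omega)\int F(x)|x_0|_\infty^{-2/3}dx$, and Lemma
\ref{lem:constant} finishes the proof.
\end{proof}

\subsection{Contributions of reducible algebras}
This subsection is needed only for $h^*(\aaa,X)$. It plays no part in
Theorem \ref{thm:introfield}.

\begin{prop}\label{prop:reducible}
We have $Z(\{x_0=0\})=\one_\omega\gA_k\widetilde\psi(1)X+O(X^{1-1/(2n)})$.
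\end{prop}
\begin{proof}
If $x_0=0$ then $P(x)=x_1^2(x_2^2-4x_1x_3)$, so only $x_1\neq0$ contributes.
By \eqref{eq:box} we may assume $T\ll\lambda$, and $y_1=Tx_1/\lambda$ takes
$O((\lambda/T)^n)$ values. For each of them we must sum
$\phi(y)=F_b(0,y_1,y)$ over $y=(y_2,y_3)\in\Lambda_2\times\Lambda_3$.
This lattice has covolume $\asymp(\lambda T^2)^{-2n}$ and a cell of diameter
$e\asymp(\lambda T)^{-1}$. The covolume times the sum differs from
$\int\phi$ by at most $\int o(y)\,dy$, where $o(y)$ is the oscillation of
$\phi$ on the ball of radius $e$ about $y$.

We show that $\int o(y)\,dy\ll e$, and may suppose that $e$ is small. Then
$o(y)=0$ unless $(0,y_1,y)$ lies in a fixed compact subset of $\cV$. There
\[
o(y)\ll e+\int_{|u-q(y)|\ll e}|\psi'(u)|\,du,\qquad
q(y)=|(\det b)^2y_1^2(y_2^2-4y_1y_3)|_\infty,
\]
and all components of $y_1$ and of $y_2^2-4y_1y_3$ have size $\asymp1$.
Take $y_2^2-4y_1y_3$ as a variable in place of $y_3$. We see that for each
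$u$, the condition $|u-q(y)|\ll e$ defines a set of measure $O(e)$.
Since $\int|\psi'|\ll1$, the bound follows.

The total error at $g$ is therefore $O((\lambda T)^{3n-1})$. Its integral
against $T^{-2n}\md T$ over $1\ll T\ll\lambda$ is
$O(\lambda^{4n-2})=O(X^{1-1/(2n)})$. The main term at $g$ is
\[
\Delta_k^{-1}\sum_{a\in k^\times}\int_{\A^2}\Phi(g(0,a,y))\,dy
=\Delta_k^{-1}XH|t_1|^2\sum_{a\in k^\times}\int_{\A^2}\Phi(0,t_1a,y)\,dy.
\]
This is $O(XH|t_1|)=O(X^{3/4}H^{3/2})$, so again we may integrate over all of
$G(X)/B_k$ at a cost of $O(X^{3/4})$. Integrating first over $t_2$ in
\eqref{eq:borel} and then unfolding the sum over $a$, we obtain
\begin{equation}\label{eq:red}
\one_\omega\frac{\rho_k\zeta_k(2)}{2m}X\cdot
\gamma\int_{k_\infty^3}F(0,y_1,y_2,y_3)|y_1|_\infty\,dy_1dy_2dy_3.
\end{equation}

Choose $x^\circ\in\cV$ with components $(0,1,0,\pm1/4)$. The map
\[
\diag(t_1,t_2)\nu(u)\longmapsto\diag(t_1,t_2)\nu(u)x^\circ
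=(0,\ t_1,\ 2t_2u,\ t_2^2(u^2\pm1/4)/t_1)
\]
covers $\cV\cap\{x_0=0\}$ exactly $2^{r_1+r_2}$ times, with Jacobian
$|t_2^2/t_1|_\infty$. By \eqref{eq:iwasawa} and \eqref{eq:orbit}, the factor
after the dot in \eqref{eq:red} is
\[
2^{-r_1-r_2}\int_{G_\infty}F(gx^\circ)p(gx^\circ)\,dg
=2^{-r_1-r_2}m\,\widetilde\psi(1).\qedhere
\]
\end{proof}

\section{Density theorems}\label{sec:density}

Put $\theta=(4n-1)/(4n+1)$. Since $n\geq2$, we have
$\theta>1-1/(2n)\geq3/4$.

\begin{thm}\label{thm:density}
Let $\aaa\in\cl(k)$ and
$M(X)=h_k^{-1}\bigl(3^{-r-r_2}\gA_kX+3^{-r/2}\gB_k(\aaa)X^{5/6}\bigr)$.
Then for $X\geq1$,
\[
h(\aaa,X)=M(X)+O(X^\theta),\qquad
h^*(\aaa,X)=M(X)+h_k^{-1}\gA_kX+O(X^\theta).
\]
\end{thm}
\begin{proof}
Take $\delta=X^{-2/(4n+1)}$, so that $\delta X=\delta^{1/2-2n}=X^\theta$.
The set $U$ of irreducible forms is $G_k$-stable, and it is obtained from
$\{x_0\neq0\}$ by removing exceptional forms. By Lemma
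\ref{lem:exceptional}, Proposition \ref{prop:main} evaluates $Z(U)$ up to
$O(X^\theta)$. Multiply by $\bar\omega(\aaa)/h_k$ and sum over $\omega$.
By Lemma \ref{lem:unfold},
\[
\sum_R\frac{\psi(N(\Delta_R)/X)}{\#\aut(R)}
=\frac{\gA_k}{3^{r+r_2}h_k}\widetilde\psi(1)X
+\frac56\cdot\frac{\gB_k(\aaa)}{3^{r/2}h_k}\widetilde\psi(5/6)X^{5/6}
+O(X^\theta),
\]
where $R$ runs over the irreducible algebras of type $L_\infty$ and Steinitz
class $\aaa$.

If $\aut(R)\neq1$, then $R\otimes k$ is a cyclic cubic field, so
$\#\aut(R)=3$ and the corresponding forms have square discriminant. By
Lemmas \ref{lem:unfold} and \ref{lem:exceptional} with $\omega=1$, such $R$
contribute $O(X^{3/4+\varepsilon})$. Hence we may drop the weights
$1/\#\aut(R)$.

Now choose $\psi$ in Definition \ref{defn:test} first below and then above
the characteristic function of $[1/2,1)$, differing from it only within
$\delta/8$ of the endpoints. In both cases
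$\widetilde\psi(s)=(1-2^{-s})/s+O(\delta)$ for $s=1$ and $s=5/6$. Therefore
\[
h(\aaa,X)-h(\aaa,X/2)=M(X)-M(X/2)+O(X^\theta).
\]
Apply this to all $X/2^j\geq1$ with $j\geq0$ and add, to obtain the first
formula. For the second, take $U=V_k$, add Propositions \ref{prop:main} and
\ref{prop:reducible}, and argue in the same way, keeping the weights.
\end{proof}

Since $\sum_\aaa\gB_k(\aaa)=h_k\gB_k$, summing over $\aaa$ gives the main
theorem.

\begin{cor}\label{cor:main}
We have $h(X)=3^{-r-r_2}\gA_kX+3^{-r/2}\gB_kX^{5/6}+O(X^\theta)$.
\end{cor}

\begin{rem}\label{rem:correction}
The coefficient of $X^{5/6}$ in \cite[Theorem 1.2]{T1} is ours with every
$L(1/3,\omega)$ replaced by $\zeta_k(1/3)$. It vanishes unless $\aaa$ is a
cube. The difference comes from the residue formula at $s=5/6$ in
\cite[\S8]{T1} and \cite[\S5]{T2}, whose Tate integral lacks the character
$\bar\omega$. The need for this character can be seen directly: replacing
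$\Phi(x)$ by $\Phi(ax)$, for an idele $a$, must multiply the residue by
$\omega(a)^{-2}|a|^{-10/3}$. The main theorem of \cite{T1} involves only
$\omega=1$ and is unaffected.

The two coefficients really differ. Let $k=\Q(\sqrt{-23})$, so that $h_k=3$,
and let $\aaa$ be a nontrivial class. Then
$\gB_k(\aaa)=\frac32\gb_kE(1/3)$, where $E(s)$ is the Epstein zeta function
of $Q(a,b)=2a^2+ab+3b^2$. The theta function formula reads
\[
\Bigl(\frac{\sqrt{23}}{2\pi}\Bigr)^s\Gamma(s)E(s)
=-\frac1{s(1-s)}+\int_1^\infty(y^{s-1}+y^{-s})
\sum_{(a,b)\neq(0,0)}e^{-2\pi yQ(a,b)/\sqrt{23}}\,dy.
\]
At $s=1/3$ the first term is $-9/2$. The integral is less than $2$, because
$2\pi Q(a,b)/\sqrt{23}\geq\frac32(a^2+b^2)$. So $\gB_k(\aaa)<0$, although
$\aaa$ is not a cube.
\end{rem}

\begin{thebibliography}{SSSV}

\bibitem[Bh]{Bh}
M.~Bhargava, \emph{The density of discriminants of quartic rings and
fields}, Ann. of Math. \textbf{162} (2005), 1031--1063.

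\bibitem[BST]{BST}
M.~Bhargava, A.~Shankar and J.~Tsimerman, \emph{On the Davenport--Heilbronn
theorems and second order terms}, Invent. Math. \textbf{193} (2013),
439--499.

\bibitem[BSW]{BSW}
M.~Bhargava, A.~Shankar and X.~Wang, \emph{Geometry-of-numbers methods over
global fields I: Prehomogeneous vector spaces}, arXiv:1512.03035.

\bibitem[DW]{DW}
B.~Datskovsky and D.~J. Wright, \emph{The adelic zeta function associated to
the space of binary cubic forms II: Local theory}, J. Reine Angew. Math.
\textbf{367} (1986), 27--75.

\bibitem[Da]{Da}
H.~Davenport, \emph{On the class-number of binary cubic forms I, II},
J. London Math. Soc. \textbf{26} (1951), 183--198.

\bibitem[DF]{DF}
B.~N. Delone and D.~K. Faddeev, \emph{The theory of irrationalities of the
third degree}, Transl. Math. Monogr. 10, Amer. Math. Soc., 1964.

\bibitem[Go]{Go}
R.~Godement, \emph{Domaines fondamentaux des groupes arithm\'etiques},
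S\'eminaire Bourbaki 1962/63, Exp.~257.

\bibitem[Hl]{Hl}
E.~Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I}, Monatsh. Math.
\textbf{54} (1950), 1--36.

\bibitem[SS]{SS}
M.~Sato and T.~Shintani, \emph{On zeta functions associated with
prehomogeneous vector spaces}, Ann. of Math. \textbf{100} (1974), 131--170.

\bibitem[SSSV]{SSSV}
A.~Shankar, A.~Siad, A.~Swaminathan and I.~Varma, \emph{Geometry-of-numbers
methods in the cusp}, arXiv:2110.09466.

\bibitem[STa]{STa}
A.~Shankar and T.~Taniguchi, \emph{Secondary terms in the first moment of
$|\mathrm{Sel}_2(E)|$}, arXiv:2412.00995.

\bibitem[STs]{STs}
A.~Shankar and J.~Tsimerman, \emph{Secondary terms in the counting functions
of quartic fields}, arXiv:2503.02381.

\bibitem[Sh1]{Sh1}
T.~Shintani, \emph{On Dirichlet series whose coefficients are class numbers
of integral binary cubic forms}, J. Math. Soc. Japan \textbf{24} (1972),
132--188.

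\bibitem[Sh2]{Sh2}
T.~Shintani, \emph{On zeta-functions associated with the vector space of
quadratic forms}, J. Fac. Sci. Univ. Tokyo Sect. IA \textbf{22} (1975),
25--65.

\bibitem[St]{St}
E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality,
and oscillatory integrals}, Princeton Univ. Press, 1993.

\bibitem[T1]{T1}
T.~Taniguchi, \emph{Distributions of discriminants of cubic algebras},
arXiv:math/0606109.

\bibitem[T2]{T2}
T.~Taniguchi, \emph{Distributions of discriminants of cubic algebras II},
arXiv:math/0608658.

\bibitem[Ti]{Ti}
E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed.,
Oxford Univ. Press, 1986.

\bibitem[We]{We}
A.~Weil, \emph{Adeles and algebraic groups}, Progr. Math. 23, Birkh\"auser,
1982.

\bibitem[Wr]{Wr}
D.~J. Wright, \emph{The adelic zeta function associated to the space of
binary cubic forms I: Global theory}, Math. Ann. \textbf{270} (1985),
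503--534.

\end{thebibliography}

\end{document}
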